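\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Sharp well-posedness and finite-time blow-up for a free boundary problem modeling tumor growth with Gibbs--Thomson relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Byrne--Chaplain tumor model with Gibbs--Thomson relation, whose well-posedness was known near stationary spheroids. We show that for a tumor of arbitrary shape it is decided by a Rayleigh--Taylor type condition $V>-\mu\bar\sigma\gamma/4$ on the boundary velocity. Under this condition the problem is locally well-posed. If the reverse inequality holds at one point, generic smooth initial data admit no classical solution. The condition is not preserved in time. For a shrinking spheroid we find an explicit time $t_*$, earlier than extinction, such that all small perturbations survive up to any $T<t_*$, while for any $T>t_*$ before extinction there are arbitrarily small analytic perturbations whose curvature blows up exactly at $T$. In particular, blow-up occurs from data arbitrarily close to the smaller stationary spheroid. Finally, a tumor that shrinks to a round point must be a ball at all times.
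\end{abstract}

\section{Introduction}

Greenspan [13] described a solid tumor as a moving region whose cells divide or die according to the level of a diffusing nutrient. To account for adhesion between cells, Byrne and Chaplain [3, 4] assumed that nutrient is spent at the tumor surface in proportion to its curvature. Their model is
\[
\left\{
\begin{array}{ll}
\Delta\sigma=\sigma,\quad \Delta p=-\mu(\sigma-\tilde\sigma)&\text{in }\Omega(t),\\[1mm]
\sigma=\bar\sigma(1-\gamma\kappa),\quad p=\bar p,\quad V=-\partial_{\bf n}p&\text{on }\Gamma(t)=\partial\Omega(t),\\[1mm]
\Omega(0)=\Omega_0 .
\end{array}\right.\tag{1.1}
\]
Here $\Omega(t)\subset\R^3$ is the tumor, $\sigma$ the nutrient concentration and $p$ the pressure. We write ${\bf n}$ for the outer normal, $V$ for the normal velocity and $\kappa$ for the average of the principal curvatures. The positive constants $\bar\sigma,\tilde\sigma,\mu,\gamma$ are the nutrient supply, the threshold for cell death, the proliferation rate and the adhesiveness. The constant $\bar p$ is the external pressure.

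A more widely studied model puts the curvature in the pressure, with $\sigma=\bar\sigma$ and $p=\gamma\kappa$ on $\Gamma(t)$; see [6, 11, 12]. It reduces to a third-order equation which is parabolic for every shape. Less is known about (1.1). Wu [19] showed that if $\tilde\sigma/\bar\sigma$ is below a threshold there are two stationary spheroids, with radii $R_{s1}<R_{s2}$, and found bifurcating branches. Radial and multi-layer versions were studied in [20, 22]. Wu and Zhou [21] proved that (1.1) reduces to a first-order parabolic equation near each stationary spheroid. They deduced local well-posedness there, showed that the smaller spheroid is unstable, and gave a stability criterion for the larger one. To our knowledge, no well-posedness theory is available for non-radial tumors away from these equilibria.

Two basic questions remain. Does (1.1) determine the evolution of a tumor of arbitrary shape? What happens to a tumor that leaves an unstable spheroid? Both bear on the validity of the Gibbs--Thomson boundary condition, which Roose, Chapman and Maini [16] regarded as speculative. We show that the parabolic structure found in [21] holds exactly when
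\[
V>-\tfrac14\mu\bar\sigma\gamma\qquad\text{on }\Gamma(t),\tag{1.2}
\]
and that the instability of the smaller spheroid leads to singularities. Thus adhesion sets a maximal speed at which the tumor surface can recede in a well-posed way.

After rescaling $\sigma$, $p$ and $t$ we may assume $\bar\sigma=\mu=1$ and $\bar p=0$. We put $\theta=\tilde\sigma/\bar\sigma$ and
\[
a=V+\gamma/4 .
\]
The functions $V$ and $a$ are determined by the domain alone, through the two elliptic problems in (1.1). Fix $\alpha\in(0,1)$, and let $h^s$ be the closure of the smooth functions in $C^s$. As in [21], a solution is \emph{classical} if, on a neighborhood $J$ of each time, $\Gamma(t)$ is a normal graph over a fixed analytic surface with height $\rho\in C(J,h^{4+\alpha})\cap C^1(J,h^{3+\alpha})$.

\medskip
{\bf Theorem 1.1.} {\em Let $\Omega_0$ be any bounded domain of class $h^{4+\alpha}$.

(i) If $a>0$ on $\Gamma(0)$, then (1.1) has a unique classical solution on some interval $[0,T]$. It depends continuously on $\Omega_0$, and $\Gamma(t)$ is real analytic for $0<t\le T$.

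(ii) If (1.1) has a classical solution on some interval $[0,T]$, $T>0$, then $\Gamma(0)$ is real analytic near every point where $a<0$. Consequently, in the open set of initial surfaces with $\min a<0$, those admitting a classical solution form a meager subset, both in $h^{4+\alpha}$ and in $C^\infty$.}
\medskip

Next we follow the evolution near spheres. A ball of radius $R(t)$ solves (1.1) if
\[
R'=v(R):=(R-\gamma)\ell(R)-\frac{\theta R}{3},\qquad \ell(R)=\frac{R\coth R-1}{R^2}.\tag{1.3}
\]
We write $a(R)=v(R)+\gamma/4$. The set where $a(R)>0$ is empty or an interval $(R_-,R_+)$ with $0<R_-<R_+<\infty$ (Lemma 4.1). So the problem is ill-posed near all small balls and near all large balls.

Fix a radial solution such that
\[
a(R(0))>0,\qquad v<0\ \text{ on }(0,R(0)].\tag{1.4}
\]
When the two stationary spheroids exist, every $R(0)\in(R_-,R_{s1})$ satisfies (1.4). This solution vanishes at a finite time $t_e$, and the function
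\[
\beta(t)=\int_0^t\frac{R'(s)+\gamma/4}{R(s)}\,ds
\]
has exactly one zero $t_*$ in $(0,t_e)$. We write nearby surfaces as radial graphs $r=R(t)(1+u(t,\omega))$, $\omega\in\Sp$. Let $\Pi_k$ be the projection onto spherical harmonics of degree $k$.

\medskip
{\bf Theorem 1.2.} {\em Assume (1.4), and let $T\in(0,t_e)$, $T\ne t_*$. There are $\varepsilon,C,b>0$ with the following properties.

(i) If $T<t_*$, then every $u(0)\in h^{4+\alpha}$ with $\|u(0)\|_{H^3}\le\varepsilon$ generates a unique classical solution on $[0,T]$, and $\|u(t)\|_{H^{5/2}}\le C\|u(0)\|_{H^3}$.

(ii) If $T>t_*$, then there are real analytic data $u(0)$, arbitrarily small in $C^\infty$, whose classical solution is unique and has maximal interval of existence $[0,T)$. The surfaces $\Gamma(t)$ are analytic for $t<T$, converge in $C^1$ to an embedded surface as $t\uparrow T$, and satisfy
\[
\lim_{t\uparrow T}\ \max_{\Gamma(t)}|\kappa|=\infty .
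\]

(iii) If $T>t_*$ and a classical solution on $[0,T]$ satisfies $\|u(T)\|_{H^3}\le\varepsilon$, then $\Gamma(0)$ is a radial graph with $\|\Pi_ku(0)\|_{L^2}\le Ce^{-bk}$ for all $k$. Hence, for an open and dense set of data, no solution is $\varepsilon$-close to the sphere at time $T$.}
\medskip

Letting $R(0)\uparrow R_{s1}$ in (ii), we obtain finite-time curvature blow-up from arbitrarily small analytic perturbations of the smaller stationary spheroid.

Our next result is global in time. Let $x(t)$ be the barycenter of $\Omega(t)$ and $r(t)$ the radius of a ball with the same volume.

\medskip
{\bf Theorem 1.3.} {\em There is $\varepsilon_0>0$ with the following property. Let $\Omega(t)$, $0\le t<T\le\infty$, be a classical solution with $r(t)\to0$ as $t\uparrow T$. Suppose that for $t$ near $T$,
\[
\Gamma(t)=\{x(t)+r(t)(1+u(t,\omega))\omega:\ \omega\in\Sp\},\qquad \|u(t)\|_{H^{5/2}}\le\varepsilon_0 .
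\]
Then $\Omega(t)$ is a ball for every $t\in[0,T)$.}
\medskip

The instability of the larger spheroid under weak adhesion is usually interpreted as the onset of invasion. It too leads out of the parabolic regime, and does so at a very small amplitude.

\medskip
{\bf Theorem 1.4.} {\em Let $0<\theta<1$, let $Y(\omega)=3\omega_3^2-1$, and let $\varepsilon>0$ be small. There are $T,C,\gamma_0>0$ such that for $0<\gamma<\gamma_0$ the surface $r=R_{s2}(1+\varepsilon\gamma Y)$ generates a classical solution on $[0,T]$ with the following properties. It stays within distance $C\gamma$ of the stationary spheroid, $a>0$ on $\Gamma(0)$, and $\min_{\Gamma(T)}a<0$.}
\medskip

We do not treat the borderline case $\min a=0$ in Theorem 1.1. Theorem 1.2(iii) does not assert that all the solutions in question blow up, and Theorem 1.3 does not exclude extinction with a non-round shape.

Condition (1.2) is an analogue of the Rayleigh--Taylor condition for Hele--Shaw flow without surface tension [10] and for the Muskat problem. We borrow several ideas from that field. Singular solutions were constructed by time reversal for vortex sheets in [8] and for the Muskat problem in [18]. Castro, C\'ordoba, Fefferman and Gancedo [5] showed that Muskat solutions can start in the stable regime and later lose smoothness. Shi [17] proved local analyticity for Muskat solutions of mixed type. For Theorem 1.1(ii) we use the parameter trick of [1, 9], after a modification which makes the equation backward parabolic on the whole surface. For Theorem 1.2 we need sharp analytic estimates on the sphere, which we obtain from rotation invariance. Uniqueness across the change of type follows from a Carleman estimate of Calder\'on--Nirenberg type [15].

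Section 2 reduces (1.1) to an equation for the surface and computes its linearization. Section 3 proves Theorem 1.1. Section 4 treats the spectrum along radial solutions. Section 5 solves the equation through the change of type, and Section 6 proves Theorems 1.2--1.4.

\section{Transformation and reduction}

Let $\Sigma=\partial D$ be a closed analytic surface with outer normal $\nu$. For $\rho\in h^{4+\alpha}(\Sigma)$ of small supremum norm, put $X_\rho=\mathrm{id}+\rho\nu$. The boundary of every bounded $h^{4+\alpha}$ domain has this form for a suitable $\Sigma$. For an embedding $X:\Sigma\to\R^3$ near some $X_\rho$, let ${\bf n}[X]$, $\kappa[X]$ and $V[X]$ be the normal, curvature and velocity of $X(\Sigma)$, pulled back by $X$. If $\Phi$ is a diffeomorphism of $\Sigma$ near the identity, then
\[
V[X\circ\Phi]=V[X]\circ\Phi.\tag{2.1}
\]

{\bf Lemma 2.1.} {\em For every integer $k\ge4$, the map $X\mapsto V[X]$ is real analytic from $h^{k+\alpha}$ to $h^{k-1+\alpha}$.}

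\medskip
{\bf Proof.} Extend $X_\rho$ to a Hanzawa diffeomorphism $\Theta_\rho$ of $\overline D$. For $X$ near $X_\rho$ put $\Theta=\Theta_\rho+E(X-X_\rho)$, where $E$ is a bounded linear extension operator. Let $j=\det\nabla\Theta$ and $M=j(\nabla\Theta)^{-1}(\nabla\Theta)^{-T}$. The pulled-back unknowns satisfy
\[
\operatorname{div}(M\nabla\sigma)=j\sigma,\quad \sigma|_\Sigma=1-\gamma\kappa[X],\qquad
-\operatorname{div}(M\nabla p)=j(\sigma-\theta),\quad p|_\Sigma=0.\tag{2.2}
\]
The coefficients $M,j\in h^{k-1+\alpha}$ and the curvature $\kappa[X]\in h^{k-2+\alpha}$ are analytic in $X$. By Schauder theory, the two Dirichlet problems define isomorphisms on $h^{k-2+\alpha}$ and $h^{k+\alpha}$, respectively. Operator inversion is analytic. Hence so are $\sigma$, $p$ and $V[X]=-{\bf n}[X]\cdot(\nabla\Theta)^{-T}\nabla p$. \hfill$\Box$
\medskip

Problem (1.1) is therefore equivalent to
\[
\partial_t\rho+\Psi(\rho)=0,\qquad \Psi(\rho)=-\frac{V[X_\rho]}{{\bf n}[X_\rho]\cdot\nu},\tag{2.3}
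\]
and $\Psi:h^{k+\alpha}\to h^{k-1+\alpha}$ is analytic.

On a smooth domain, let $P_0f$ and $P_1f$ solve $\Delta w=0$ and $\Delta w=w$, respectively, with boundary value $f$. Put $\mathcal D_i=\partial_{\bf n}P_i$ and $\mathcal K=\mathcal D_1-\mathcal D_0$.

\medskip
{\bf Lemma 2.2.} {\em Under a normal displacement $\eta$ of a smooth surface $\Gamma$ with second fundamental form $\mathrm{II}$, the variation of $V$ is
\[
\delta V=-\mathcal D_0(V\eta)+\mathcal K\Big[\frac\gamma2(\Delta_\Gamma+|\mathrm{II}|^2)\eta-\eta\,\partial_{\bf n}\sigma\Big]+(\sigma-\theta-2\kappa V)\eta.\tag{2.4}
\]
For smooth $\rho$, the derivative $\partial\Psi(\rho)$ is a classical pseudodifferential operator of order one with principal symbol
\[
a\,|\xi|_g+i\,{\bf b}\cdot\xi .\tag{2.5}
\]
Here $g$ is the metric induced by $X_\rho$, and ${\bf b}$ is the pull-back of $-V\nu^\top/({\bf n}\cdot\nu)$, where $\nu^\top$ is the part of $\nu$ tangent to $\Gamma$.}

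\medskip
{\bf Proof.} The variation of $\kappa$ is $-\frac12(\Delta_\Gamma+|\mathrm{II}|^2)\eta$. Denote by $f$ the expression in square brackets in (2.4). The variation of $\sigma$ at fixed points of space is $\dot\sigma=P_1f$. That of $p$ satisfies $-\Delta\dot p=P_1f$, with $\dot p=-\eta\,\partial_{\bf n}p=V\eta$ on $\Gamma$. Hence
\[
\dot p=P_0(V\eta)+P_0f-P_1f .
\]
Since $\nabla p$ is normal and $\delta{\bf n}$ is tangential, $\delta V=-\partial_{\bf n}\dot p-\eta\,\partial_{\bf n}^2p$. Also $\partial_{\bf n}^2p=-(\sigma-\theta)+2\kappa V$ on $\Gamma$. This gives (2.4).

The operator $\mathcal D_0$ is classical of order one with principal symbol $|\xi|$. Green's formula gives $\mathcal K=P_0^*P_1$. By the composition rule for trace and Poisson operators [2], $\mathcal K$ is classical of order $-1$ with principal symbol
\[
\int_0^\infty e^{-2y|\xi|}\,dy=\frac1{2|\xi|}.
\]
So (2.4) has principal symbol $-(V+\gamma/4)|\xi|$.

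A variation $\eta$ of $\rho$ produces the normal displacement $({\bf n}\cdot\nu)\eta$ and a tangential displacement. The latter contributes only terms of order zero. Finally $\delta{\bf n}=-({\bf n}\cdot\nu)\nabla_\Gamma\eta$ up to terms of order zero. Inserting this in (2.3) gives (2.5). \hfill$\Box$
\medskip

Near spheres we need a setting that allows unbounded curvature. On $\Sp$ we use the norms $\|f\|_{H^s}^2=\sum_k(1+k)^{2s}\|\Pi_kf\|^2$, where $\|\cdot\|$ is the $L^2$ norm. For the surface $r=R(1+u(\omega))$ put $F(R,u)=V/({\bf n}\cdot\omega)$. The evolution law becomes $\partial_t[R(1+u)]=F(R,u)$.

\medskip
{\bf Lemma 2.3.} {\em The map $(\gamma,R,u)\mapsto F(R,u)\in H^{3/2}$ is analytic near each point $(\gamma,R,0)$ of $[0,\infty)^2\times H^{5/2}$. It commutes with rotations.}

\medskip
{\bf Proof.} On the domain $r<1+u$, with curvature $\hat\kappa$, the functions $\hat\sigma=R\sigma(R\,\cdot)$ and $\hat p=p(R\,\cdot)/R$ satisfy
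\[
\Delta\hat\sigma=R^2\hat\sigma,\qquad -\Delta\hat p=\hat\sigma-\theta R,
\]
with $\hat\sigma=R-\gamma\hat\kappa$, $\hat p=0$ and $V=-\partial_{\bf n}\hat p$ on the boundary. These equations make sense for $R=0$ too.

Pull them back to the unit ball as in (2.2), with $\Theta=\mathrm{id}+E(u\omega)\in H^3$. Then $M$ and $j$ lie in the algebra $H^2$, which multiplies $H^1$. The curvature is affine in the second derivatives of $u$, with coefficients in $H^{3/2}(\Sp)$. So $\hat\kappa\in H^{1/2}$ is analytic in $u$. At $u=0$ the two Dirichlet problems are isomorphisms $H^1\to H^{-1}\times H^{1/2}$ and $H^3\to H^1\times H^{5/2}$. Thus $\hat\sigma\in H^1$, $\hat p\in H^3$ and $F\in H^{3/2}$ are analytic. Rotation invariance is clear for smooth $u$ and follows in general by density. \hfill$\Box$

\section{Local well-posedness and ill-posedness}

Fix $\alpha'\in(0,\alpha)$. Call an operator $A$ \emph{parabolic} if there are classical first-order pseudodifferential operators $A_j$ on $\Sigma$ such that:
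\begin{itemize}
\item $A_j\to A$ in $L(h^r,h^{r-1})$ for $r=4+\alpha$ and for $r=4+\alpha'$;
\item their principal symbols $p_j$ converge uniformly on $|\xi|=1$, with all $\xi$-derivatives, to a symbol with positive real part.
\end{itemize}
By Lemmas 2.1 and 2.2 and smooth approximation of $\rho$, the operator $\partial\Psi(\rho)$ is parabolic whenever $\rho\in h^{4+\alpha}$ and $a>0$. Put
\[
\mathbb E_0=C([0,\tau],h^{3+\alpha}),\qquad \mathbb E_1=C([0,\tau],h^{4+\alpha})\cap C^1([0,\tau],h^{3+\alpha}).
\]

{\bf Lemma 3.1.} {\em If $A$ is parabolic, then $w\mapsto(\partial_tw+Aw,\,w(0))$ is an isomorphism from $\mathbb E_1$ onto $\mathbb E_0\times h^{4+\alpha}$. Its inverse is bounded uniformly for $\tau\le1$.}

\medskip
{\bf Proof.} By the maximal regularity theorem of Da Prato and Grisvard [7] (see also [1, 14]), it suffices to show that $-A$ generates an analytic semigroup on $h^{r-1}$ with domain $h^r$ for both values of $r$. Write $|\cdot|_r$ for the H\"older norm. We claim that for large $j$ and $\operatorname{Re}z\ge0$,
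\[
|\eta|_r\le C|(z+A_j)\eta|_{r-1}+C_j|\eta|_{r-1},\tag{3.1}
\]
with $C$ independent of $j$ and $z$.

Use a fixed finite partition of unity. Localization and lower order terms contribute operators of order zero, so we may work with $p_j(x,D)$ on $\R^2$. Let $\Delta_i=\varphi(2^{-i}D)$ be Littlewood--Paley blocks. Let $Q_i$ have symbol $\tilde\varphi(2^{-i}\xi)/(z+p_j(x,\xi))$, where $\tilde\varphi$ is supported in an annulus and equals $1$ near $\operatorname{supp}\varphi$. The $L^1$ norm of the kernel of $Q_i$ is controlled by $\xi$-derivatives of this symbol alone. Hence $\|Q_i\|_{L^\infty\to L^\infty}\le C2^{-i}$, with $C$ independent of $j$ and $z$. The symbolic calculus gives
\[
\big\|\Delta_i\eta-Q_i\Delta_i(z+p_j(x,D))\eta\big\|_\infty\le C_j2^{-ir}|\eta|_{r-1}.
\]
Multiplying by $2^{ir}$ and taking the supremum over $i$ proves (3.1). The lowest block is bounded by $C|\eta|_{r-1}$.

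Choose $j$ with $\|A-A_j\|\le1/(2C)$. Then (3.1) holds for $A$, with larger constants. Combine it with $|z||\eta|_{r-1}\le|(z+A)\eta|_{r-1}+\|A\||\eta|_r$. For large $\operatorname{Re}z$ we get
\[
|\eta|_r+|z||\eta|_{r-1}\le C'|(z+A)\eta|_{r-1}.
\]
This holds uniformly on the segment joining $A$ to $(1-\Delta_\Sigma)^{1/2}$. By the method of continuity $z+A$ is onto, and the generation property follows. \hfill$\Box$

\medskip
{\bf Lemma 3.2.} {\em Let $\rho$ be a classical solution on $[0,T]$, and let $x_0\in\Sigma$. Suppose that $t_0>0$ and $a(t_0,x_0)>0$, or that $t_0<T$ and $a(t_0,x_0)<0$. Then $\rho(t_0)$ is real analytic near $x_0$. No sign condition is needed elsewhere on $\Sigma$.}

\medskip
{\bf Proof.} Shift time, and in the second case also reverse it. We obtain a solution of $\partial_t\rho+s\Psi(\rho)=0$ on a short interval $[0,\tau]$, where $s=\pm1$ and $\tau$ corresponds to $t_0$. Moreover $sa>0$ on $[0,\tau]\times\overline U$, for an analytic coordinate disc $U$ centered at $x_0$.

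Choose a smooth function $\phi$ which equals $1$ outside $U$ and vanishes on a neighborhood $U'$ of $x_0$. Put $B=N\phi(1-\Delta_\Sigma)^{1/2}\phi$. For large $N$, the operator $s\,\partial\Psi(\rho(\tau))+B$ is parabolic by (2.5).

Let $\zeta\in C_c^\infty(U')$ equal $1$ near $x_0$. For small $e\in\R^2$ define $\Phi_e(y)=y+\zeta(y)e$ in the chart, and $\Phi_e=\mathrm{id}$ elsewhere. Set $w_e(t)=\rho(t)\circ\Phi_{te}$. Since $w_e=\rho$ on $\operatorname{supp}\phi$, we have $Bw_e=B\rho$. By (2.1), $w_e$ solves
\[
\partial_tw+s\Psi_{te}(w)-\zeta\,\big((D\Phi_{te})^{-1}e\big)\cdot\nabla w+Bw=B\rho,\qquad w(0)=\rho(0),\tag{3.2}
\]
where
\[
\Psi_e(w)=-\frac{V[X]}{{\bf n}[X]\cdot(\nu\circ\Phi_e)},\qquad X=\Phi_e+w\,(\nu\circ\Phi_e).
\]
We regard $B\rho\in\mathbb E_0$ as a fixed forcing term.

The chart is analytic, so $\Phi_e$ and $\nu\circ\Phi_e$ depend analytically on $e$ in $h^{4+\alpha}(\Sigma,\R^3)$. By Lemma 2.1, the left side of (3.2) is an analytic map of $(e,w)\in\R^2\times\mathbb E_1$ into $\mathbb E_0$. Its $w$-derivative at $(0,\rho)$ is $\partial_t+s\,\partial\Psi(\rho(t))+B$. For small $\tau$ this operator, together with the initial trace, is invertible by Lemma 3.1 and the continuity of $\rho$.

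The implicit function theorem gives a unique solution of (3.2) near $\rho$, and it is analytic in $e$. Composition is continuous in little H\"older spaces, so $w_e\to\rho$ in $\mathbb E_1$ as $e\to0$. Hence that solution is $w_e$. It follows that $w_e(\tau,x_0)=\rho(\tau,x_0+\tau e)$ is analytic in $e$. \hfill$\Box$

\medskip
{\bf Proof of Theorem 1.1.} On the open set where $a>0$, the map $\Psi$ is analytic and $\partial\Psi(\rho)$ has the maximal regularity property of Lemma 3.1. Under these hypotheses (2.3) generates a local semiflow, with solutions unique in $\mathbb E_1$ [1, 7]. Analyticity for $t>0$ follows from Lemma 3.2. This proves (i).

The first assertion of (ii) is Lemma 3.2 with $t_0=0$. For the second, observe that a function which is analytic somewhere satisfies $|\partial^\iota\rho|\le N^{|\iota|+1}\iota!$ for all multi-indices $\iota$, for some integer $N$ and on some disc from a fixed countable family. Each of these countably many conditions defines a closed set with empty interior, in $h^{4+\alpha}$ and in $C^\infty$. \hfill$\Box$

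\section{Spectrum analysis along radial solutions}

{\bf Lemma 4.1.} {\em Either $a(R)\le0$ for all $R>0$, or there are $0<R_-<R_+<\infty$ such that $a>0$ on $(R_-,R_+)$, $a<0$ outside $[R_-,R_+]$, and $a'(R_-)>0$.}

\medskip
{\bf Proof.} We use $\ell(R)=\sum_{n\ge1}2/(R^2+n^2\pi^2)$. In particular $\ell(0)=1/3$ and $\ell'<0$. Also
\[
(R\ell)''=2\cosh R/\sinh^3R-2/R^3<0,
\]
by the classical inequality $\cosh R<(\sinh R/R)^3$.

We next show that $\ell''>0$ wherever $\ell<1/4$. Since $\ell(\sqrt5)>1/4$, we may assume $R^2>5$. For $R\ge3$, the convexity of $(\coth R-1)/R$ gives $\ell''>2R^{-3}-6R^{-4}\ge0$. For $5\le R^2\le9$,
\[
\frac{\ell''}4=\sum_{n\ge1}\frac{3R^2-n^2\pi^2}{(R^2+n^2\pi^2)^3}\ge\frac{15-\pi^2}{(5+\pi^2)^3}-\sum_{n\ge2}\frac1{n^4\pi^4}>0.0015-0.0009>0,
\]
because the first term of the series increases with $R$ in this range.

Write $a=R(G-\theta/3)$, where $G=\ell+\gamma(\frac14-\ell)/R$. Then $G(0+)=-\infty$, and $G$ tends to $0$ from above at infinity. At a critical point of $G$,
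\[
(R-\gamma)R\ell'=\gamma(\tfrac14-\ell),\qquad RG''=(R-\gamma)\ell''+2\ell'.
\]
If $R\ge\gamma$, the last expression is a convex combination of $2\ell'$ and $(R\ell)''$, so it is negative. If $R<\gamma$, the first identity gives $\ell<1/4$. Then $\ell''>0$, and again $G''<0$. Thus every critical point is a strict local maximum. So $G$ has exactly one critical point, and the lemma follows. \hfill$\Box$
\medskip

Assume (1.4) and put $m(t)=a(R(t))/R(t)$. Since $v(0)=-\gamma/3$, the extinction time $t_e$ is finite. By Lemma 4.1, $m$ has a single zero $t_1$, where $R(t_1)=R_-$, and
\[
m>0\ \text{ on }[0,t_1),\qquad m'(t_1)<0,\qquad m<0\ \text{ on }(t_1,t_e).\tag{4.1}
\]
Since $a(0)=-\gamma/12$ and $R(t)\le C(t_e-t)$, the function $\beta=\int_0^tm$ tends to $-\infty$ as $t\uparrow t_e$. So $t_*$ exists, is unique, and lies in $(t_1,t_e)$.

For any radial solution $R(t)$, the perturbation $u$ satisfies
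\[
\partial_tu+\lambda u=\mathcal N(t,u),\tag{4.2}
\]
where $\lambda u=R^{-1}\big(v(R)u-\partial_uF(R,0)u\big)$ and $R\,\mathcal N=F(R,u)-v(R)-\partial_uF(R,0)u$. Let $I_\nu$ be the modified Bessel functions, and put $q_k=I_{k+3/2}(R)/I_{k+1/2}(R)$.

\medskip
{\bf Lemma 4.2.} {\em The operator $\lambda$ acts on spherical harmonics of degree $k$ as multiplication by
\[
\lambda_k=\frac{(k+3)v}{R}+q_k\Big[\frac{\gamma(k-1)(k+2)}{2R^2}+(R-\gamma)\ell\Big]-1+\frac\gamma R+\theta.\tag{4.3}
\]
Uniformly for $R$ in compact subsets of $(0,\infty)$ and for bounded $\gamma$,
\[
\lambda_k=\frac{a(R)}R\,k+O(1).\tag{4.4}
\]
For fixed $\gamma>0$ and all sufficiently small $R$,
\[
-R\lambda_k\ge\gamma(1+k)/24\qquad\text{for all }k\ge0.\tag{4.5}
\]}

{\bf Proof.} On the sphere of radius $R$, the operators $\mathcal D_0$, $\mathcal K$ and $\Delta_\Gamma+|\mathrm{II}|^2$ have eigenvalues $k/R$, $q_k$ and $-(k-1)(k+2)/R^2$. Also $\partial_{\bf n}\sigma=(R-\gamma)\ell$. So (4.3) follows from (2.4).

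The recurrence $q_k=R/(2k+3+Rq_{k+1})$ gives $q_k=R/(2k+3)+O(R^3(1+k)^{-3})$. This yields (4.4). As $R\to0$ it also yields
\[
-R\lambda_k=\frac{\gamma(k^2+3k+6)}{6(2k+3)}+O(R(1+k)).
\]
The first term is at least $\gamma(1+k)/12$, which proves (4.5). \hfill$\Box$

\medskip
{\bf Remark 4.3.} Ill-posedness is not caused by negative nutrient concentrations, which occur in a ball only for $R<\gamma$. Suppose that the stationary spheroids exist. Then $R_+>R_{s2}>\gamma$, so $0<\sigma<1$ in all the large ill-posed balls. Since $a(\gamma)=\gamma(1/4-\theta/3)$, we also have $R_->\gamma$ when $\theta>3/4$.

\section{Solutions through the change of type}

In this section we study (4.2) on a compact interval $[0,T]$, in either direction of time. Reversal of time changes the signs of $\lambda$, $m$ and $\mathcal N$. In both directions $\lambda_k(t)=m(t)k+O(1)$.

Let $\mathcal P_N$ be the space of spherical polynomials of degree at most $N$. By Lemma 2.3, $\mathcal N(t,u)=\sum_{n\ge2}\mathcal N_n(t)(u,\dots,u)$. The maps $\mathcal N_n:(H^{5/2})^n\to H^{3/2}$ are symmetric and $n$-linear, have norm at most $C^n$, and commute with rotations. By the Clebsch--Gordan rule, $\mathcal P_{N_1}\otimes\dots\otimes\mathcal P_{N_n}$ contains only representations of $SO(3)$ of degree at most $\sum N_i$. Therefore
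\[
\mathcal N_n(\mathcal P_{N_1},\dots,\mathcal P_{N_n})\subset\mathcal P_{N_1+\dots+N_n}.\tag{5.1}
\]

We use norms adapted to (5.1). For $b\ge0$ and $r>0$, put $W_N=e^{bN}(1+N)^r$ and $W_{-1}=0$. Define
\[
\|f\|_{b,r}=\sum_{N\ge0}(W_N-W_{N-1})\,d_N(f),\qquad d_N(f)=\Big\|\sum_{k\ge N}\Pi_kf\Big\|.
\]
Directly from the definition, $W_k\|\Pi_kf\|\le\|f\|_{b,r}$, and $\|f\|_{0,r}\le C\|f\|_{H^s}$ for $s>r$. Moreover,
\[
\|f\|_{b,r}\le W_N\|f\|\qquad\text{for }f\in\mathcal P_N.\tag{5.2}
\]
Conversely, every $f\in L^2$ has a decomposition, independent of $b$ and $r$, with
\[
f=\sum_{j\ge1}f_j,\qquad f_j\in\mathcal P_{N_j},\qquad \sum_jW_{N_j}\|f_j\|\le4\|f\|_{b,r}.\tag{5.3}
\]
Indeed, let $f\neq0$ and $N_0=-1$. Let $N_j$ be the least $N\ge0$ with $d_{N+1}(f)\le2^{-j}\|f\|$, and let $f_j$ collect the degrees in $(N_{j-1},N_j]$. Then $\|f_j\|\le2^{1-j}\|f\|$. Also $N_j\ge N$ implies $2^{-j}\|f\|<d_N(f)$. So $\sum_{j:N_j\ge N}\|f_j\|\le4d_N(f)$, and summation over $N$ gives (5.3). In particular $\|f\|_{H^r}\le4\|f\|_{b,r}$.

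\medskip
{\bf Lemma 5.1.} {\em With $C$ independent of $b\ge0$,}
\[
\|\mathcal N_n(f^1,\dots,f^n)\|_{b,5/2}\le C^n\sum_{i=1}^n\|f^i\|_{b,7/2}\prod_{l\ne i}\|f^l\|_{b,5/2}.
\]

{\bf Proof.} First let $f^i\in\mathcal P_{N_i}$ and $N=\sum N_i$. By (5.1), $g=\mathcal N_n(f^1,\dots,f^n)$ belongs to $\mathcal P_N$. Split $g$ into dyadic ranges of degrees and apply (5.2) to each piece. This gives
\[
\|g\|_{b,5/2}\le Ce^{bN}(1+N)\|g\|_{H^{3/2}}\le C^n\sum_i(1+N_i)\prod_le^{bN_l}(1+N_l)^{5/2}\|f^l\|.
\]
For general $f^i$, expand each by (5.3) and sum. \hfill$\Box$
\medskip

Let $E(t,s)$ be the multiplier $E_k(t,s)=\exp(-\int_s^t\lambda_k)$. We assume that for some $b_0\ge0$ and $\delta>0$,
\[
b(t):=b_0+\int_0^tm(s)\,ds-\delta t\ge0\qquad\text{on }[0,T].\tag{5.4}
\]

{\bf Lemma 5.2.} {\em For $0\le s\le T$,}
\[
\sup_{s\le t\le T}\|E(t,s)f\|_{b(t),5/2}+\int_s^T\|E(t,s)f\|_{b(t),7/2}\,dt\le C\|f\|_{b(s),5/2}.
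\]

{\bf Proof.} By (5.3) it suffices to take $f\in\mathcal P_N$ and to bound the left side by $Ce^{b(s)N}(1+N)^{5/2}\|f\|$. Put $h=t-s$. We have
\[
|E_k(t,s)|\le Ce^{-k(b(t)-b(s))-\delta kh},\qquad |b(t)-b(s)|\le Ch.
\]
Divide each range $\{k\le N:2^i\le1+k<2^{i+1}\}$ into at most $1+2^ih$ intervals of diameter at most $1/h$. If $k$ lies in such an interval, with largest element $k'$, then
\[
e^{b(t)k'}|E_k|\le Ce^{b(s)k'}e^{(k'-k)(b(t)-b(s))}e^{-\delta kh}\le Ce^{b(s)N}e^{-\delta2^ih}.
\]
Applying (5.2) on each interval, we obtain
\[
\|E(t,s)f\|_{b(t),r}\le Ce^{b(s)N}\|f\|\sum_{2^i\le1+N}2^{ir}(1+2^ih)e^{-\delta2^ih}.
\]
Take the supremum in $h$ for $r=5/2$, and integrate in $h$ for $r=7/2$. \hfill$\Box$

\medskip
{\bf Proposition 5.3.} {\em Assume (5.4). If $\epsilon=\|u_0\|_{b_0,5/2}$ is small, then (4.2) has a solution $u\in C([0,T],H^{5/2})\cap C^1([0,T],H^{3/2})$ with $u(0)=u_0$ and
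\[
\|u(t)\|_{b(t),5/2}\le C\epsilon,\qquad \|u(t)-E(t,0)u_0\|_{b(t),5/2}\le C\epsilon^2.
\]
On compact intervals where $b>0$, it is analytic in $\omega$, smooth in $(t,\omega)$, and of size $O(\epsilon)$ in every $C^k$ norm. The constants depend only on $T$, $\delta$, $b$ and the bounds for $\lambda_k-mk$, $m$ and $\mathcal N$.}

\medskip
{\bf Proof.} Consider the Banach space of $u\in C([0,T],H^{5/2})$ with finite norm
\[
\|u\|_*=\sup_t\|u(t)\|_{b(t),5/2}+\int_0^T\|u(t)\|_{b(t),7/2}\,dt .
\]
For $u,\tilde u$ in its ball of radius $C\epsilon$, Lemma 5.1 gives
\[
\int_0^T\|\mathcal N(t,u)-\mathcal N(t,\tilde u)\|_{b(t),5/2}\,dt\le C'\epsilon\|u-\tilde u\|_* .
\]
By Lemma 5.2 and Minkowski's inequality, the map
\[
u\mapsto E(t,0)u_0+\int_0^tE(t,s)\mathcal N(s,u(s))\,ds
\]
is a contraction of this ball. Its values are continuous in $H^{5/2}$, because their truncations to $\mathcal P_N$ converge uniformly by dominated convergence. The fixed point has the stated bounds.

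Where $b>0$, the norms $\|\Pi_ku(t)\|$ decay exponentially in $k$, which gives analyticity in $\omega$. The remaining regularity follows from the equation and Lemma 2.1. \hfill$\Box$
\medskip

We turn to uniqueness among classical solutions, which need not be analytic.

\medskip
{\bf Lemma 5.4.} {\em Let $S(t)$ and $J(t)$ be smooth families of first-order pseudodifferential operators on $\Sp$, with $S$ symmetric and $J$ skew-symmetric. Suppose that
\[
\langle(S'+[J,S])z,z\rangle\le C(\|Sz\|+\|z\|)\|z\|\qquad\text{for }z\in H^1.\tag{5.5}
\]
Let $y\in C([0,\tau_0],H^1)\cap C^1([0,\tau_0],L^2)$ satisfy $y(0)=0$ and $\|y'+(S+J)y\|\le C\|y\|$. Then $y=0$ near $t=0$.}

\medskip
{\bf Proof.} Let $\tau\le\tau_0$ and $\varphi=(t-\tau)^2/2$. Let $\chi(t)$ be a cut-off equal to $1$ on $[0,\tau/2]$ and to $0$ near $\tau$. For $N>0$ put $z=e^{N\varphi}\chi y$ and $Z=S-N\varphi'$. Then
\[
e^{N\varphi}(\partial_t+S+J)(\chi y)=(z'+Jz)+Zz .
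\]
Integration by parts over $[0,\tau]$ gives
\[
\int\|z'+Jz+Zz\|^2\,dt\ge\int\Big(\|Zz\|^2+N\|z\|^2-\langle(S'+[J,S])z,z\rangle\Big)dt .
\]
By (5.5) and $|\varphi'|\le\tau$, the last inner product is at most $\|Zz\|^2+C'(1+N\tau)\|z\|^2$. Fix $\tau$ with $C'\tau\le1/2$. For large $N$, the hypothesis on $y$ now yields
\[
N\int_0^\tau e^{2N\varphi}\|\chi y\|^2\,dt\le C''\int_{\tau/2}^\tau e^{2N\varphi}\|y\|^2\,dt .
\]
Since $\varphi$ is strictly decreasing, letting $N\to\infty$ gives $y=0$ on $[0,\tau/2]$. \hfill$\Box$

\medskip
{\bf Lemma 5.5.} {\em In Proposition 5.3, suppose that $b_0=0$, $b>0$ on $(0,T]$, $m(0)>0$, and $m'<0$ at each zero of $m$. If $\epsilon$ is small, then a classical solution on a subinterval of $[0,T]$ which agrees with $u$ at one time agrees with $u$ on the whole subinterval.}

\medskip
{\bf Proof.} The set of times at which the solutions agree is closed. We show that it is open. Near such a time $t_0$ the other solution is a radial graph $u+w$, with $w(t_0)=0$.

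Let $t_0=0$. For small $t$, both solutions are $O(\epsilon)$ in $H^{5/2}$. So
\[
\tfrac12\tfrac d{dt}\|w\|_{H^2}^2\le-(m(t)-C\epsilon)\|w\|_{H^{5/2}}^2+C\|w\|_{H^2}^2 .
\]
Since $m(0)>0$, Gronwall's inequality gives $w=0$ near $0$.

Let $t_0>0$. Then $u$ is smooth near $t_0$, and $w$ is bounded in $H^{7/2}$. With $A(t)=\lambda-\partial_u\mathcal N(t,u(t))$, Taylor's formula and interpolation give
\[
\|w'+Aw\|_{H^{3/2}}\le C\|w\|_{H^{5/2}}^2\le C\|w\|_{H^{7/2}}\|w\|_{H^{3/2}}\le C\|w\|_{H^{3/2}}.\tag{5.6}
\]
Put $y=(1-\Delta_\omega)^{3/4}w$. By Lemma 2.2, $\|y'+(S+J)y\|\le C\|y\|$, where $S$ and $J$ have principal symbols $a|\xi|_g$ and $i\,{\bf b}\cdot\xi$. Reversal of time changes the signs of $S$ and $J$ but leaves (5.5) unchanged. So we verify (5.5) in the original direction of time.

The principal symbol of $S'+[J,S]$ is
\[
(\partial_ta+{\bf b}\cdot\nabla a)|\xi|_g+a\,O(|\xi|).
\]
We have $a=a(R(t))+O(\epsilon)$ uniformly. So $a$ can vanish only near a zero of $m$. There this estimate also holds in $C^1$, and ${\bf b}=O(\epsilon)$. Hence $\partial_ta+{\bf b}\cdot\nabla a<0$ wherever $a=0$. By compactness, for large $N$ the operator
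\[
S'+[J,S]-NS(1-\Delta_\omega)^{-1/2}S
\]
has negative principal symbol near $t_0$. G\aa rding's inequality gives (5.5). Lemma 5.4, applied on each side of $t_0$, gives $w=0$ near $t_0$. \hfill$\Box$

\section{Blow-up and extinction}

{\bf Proof of Theorem 1.2.} (i) Let $T<t_*$. Then $\beta>0$ on $(0,T]$ and $\beta'(0)>0$. So for small $\delta$, the function $b(t)=\beta(t)-\delta t$ is positive on $(0,T]$. Proposition 5.3 gives a solution with the stated bound, which is smooth for $t>0$. Initially $a>0$, so Theorem 1.1(i) gives a classical solution for a short time. By (4.1) and Lemma 5.5 the two solutions agree. The same lemma gives uniqueness on $[0,T]$.

For (ii) and (iii), let $T>t_*$ and use the reversed time $s=T-t$. The function $m$ is replaced by $\hat m(s)=-m(T-s)$. By (4.1), $\hat m(0)>0$, and $\hat m'<0$ at the only zero of $\hat m$. Moreover,
\[
\int_0^s\hat m=\beta(T-s)-\beta(T)>0\qquad\text{for }0<s\le T,
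\]
because $\beta(T)<0=\beta(0)$ and $\beta$ first increases and then decreases. Thus Proposition 5.3 and Lemma 5.5 apply in reversed time, with $b_0=0$ and $\delta$ small.

Consequently, every $u_T$ with $\|u_T\|_{0,5/2}$ small is the final value of a solution $u\in C([0,T],H^{5/2})$. This solution is smooth on $[0,T)\times\Sp$, analytic in $\omega$ for $t<T$, and satisfies
\[
\|\Pi_ku(0)\|\le Ce^{-bk}\|u_T\|_{0,5/2},\qquad b=-\beta(T)-\delta T>0.\tag{6.1}
\]
Any classical solution that agrees with it at one time agrees with it on their common interval of definition.

(ii) In coordinates $y$ near a point of $\Sp$, take $u_T=\epsilon\chi(y)|y|^{7/4}$, where $\chi$ is a cut-off equal to $1$ near $0$. This function lies in $H^s$ for all $s<11/4$, so $\|u_T\|_{0,5/2}=O(\epsilon)$. The mean curvature of its graph is of order $|y|^{-1/4}$ near $y=0$, and is therefore unbounded.

By (6.1), the initial value is analytic and tends to zero in $C^\infty$ with $\epsilon$. As $t\uparrow T$ we have $u(t)\to u_T$ in $H^{5/2}\subset C^1$. So the curvatures converge in $H^{1/2}$, and hence in $L^2$. If $\max|\kappa|$ were bounded along a sequence $t\uparrow T$, the limiting curvature would be bounded. This proves blow-up. Every classical solution with the same initial value coincides with $u$, so none exists up to time $T$.

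(iii) Take $u_T=u(T)$. The given solution coincides with the one just constructed, and (6.1) applies. The functions satisfying $\|\Pi_kf\|\le Ce^{-bk}$ for all $k$ form a compact subset of $h^{4+\alpha}$ and of $C^\infty$. Its complement is open and dense. \hfill$\Box$

\medskip
{\bf Proof of Theorem 1.3.} In this proof, $O$-terms are uniform as $r\to0$, by Lemma 2.3. Differentiating the volume and the barycenter gives
\[
r'=\frac1{4\pi}\int_{\Sp}F(r,u)(1+u)^2=v(r)+O(\|u\|_{H^{5/2}}),
\]
\[
x'=\frac3{4\pi}\int_{\Sp}F(r,u)(1+u)^3\omega=O(\|u\|_{H^{5/2}}).
\]
In the moving frame the equation reads
\[
r\,\partial_tu=F(r,u)-r'(1+u)-x'\cdot\omega+\frac{x'\cdot\nabla_\omega u}{1+u}.
\]
Let $w=(1-\Pi_0-\Pi_1)u$. The constraints $\int(1+u)^3=4\pi$ and $\int(1+u)^4\omega=0$ show that $\Pi_0u$ and $\Pi_1u$ are quadratically small. Hence $\|u\|_{H^{5/2}}\le2\|w\|_{H^{5/2}}$ if $\varepsilon_0$ is small.

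The projection $1-\Pi_0-\Pi_1$ removes the constants and the term $x'\cdot\omega$. Therefore
\[
r\,\partial_tw=-r\lambda w+Q,\qquad \|Q\|_{H^{3/2}}\le C\varepsilon_0\|w\|_{H^{5/2}},
\]
where $\lambda$ is evaluated at the radius $r$. Take the $H^2$ inner product with $w$ and use (4.5). For small $\varepsilon_0$ and $t$ near $T$,
\[
\frac r2\frac d{dt}\|w\|_{H^2}^2\ge\Big(\frac\gamma{24}-C\varepsilon_0\Big)\|w\|_{H^{5/2}}^2\ge\frac\gamma{48}\|w\|_{H^2}^2 .
\]
Since $r'$ is bounded and $r\to0$, the integral $\int^Tdt/r$ diverges. But $w$ is bounded. So $w=0$, and thus $u=0$, for $t$ near $T$.

Let $t_0$ be the infimum of the times after which $\Omega(t)$ is always a ball. Then $\Omega(t_0)$ is a ball. Suppose $t_0>0$. Continue the radial solution backward from $t_0$, and let $w$ now denote the perturbation of it given by $\Omega(t)$. Use the reversed time $s=t_0-t$. By (4.4) and the estimate (5.6), the function $y=(1-\Delta_\omega)^{3/4}w$ satisfies
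\[
\|y'+Sy\|\le C\|y\|,\qquad y(0)=0,\qquad S=\hat m(s)(1-\Delta_\omega)^{1/2},
\]
where $\hat m$ is analytic.

If $\hat m\ge0$ for small $s>0$, Gronwall's inequality gives $y=0$ near $s=0$. Otherwise, by analyticity, either $\hat m(0)<0$, or $\hat m'\le0$ for small $s\ge0$. In both cases (5.5) holds with $J=0$, and Lemma 5.4 gives $y=0$ near $s=0$. This contradicts the definition of $t_0$. Hence $t_0=0$. \hfill$\Box$

\medskip
{\bf Proof of Theorem 1.4.} By (1.3), $R_{s2}$ tends to the root $R^0$ of $\ell(R^0)=\theta/3$ as $\gamma\to0$. Apply (4.3) at $R=R_{s2}$, where $v=0$. Since $q_0=R\ell$, the recurrence for $q_k$ gives $1-3\ell=q_0q_1$. Therefore $\lambda_2$ tends to
\[
-\lambda^0:=q_0(q_2-q_1)\big|_{R=R^0}.
\]
This limit is negative by Tur\'an's inequality $I_\nu^2>I_{\nu-1}I_{\nu+1}$; see also [21, (4.21)].

Since $-1\le Y\le2$ and $\min Y=-1$, we take $\varepsilon$ with $\varepsilon R^0\lambda^0<1/8$, and then $T$ with $\varepsilon R^0\lambda^0e^{\lambda^0T}=1$. Here $m=\gamma/(4R_{s2})>0$, so (5.4) holds with $b_0=1$ and $\delta=1/(2T)$, and $b\ge1/2$. By Lemma 2.3 and (4.4), the constants in Proposition 5.3 are uniform as $\gamma\to0$. We obtain a smooth solution on $[0,T]$ with
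\[
u=\varepsilon\gamma e^{-\lambda_2t}Y+O(\gamma^2)\qquad\text{in }H^{5/2}.
\]
By (4.2) and $V=R_{s2}\,\partial_tu\,({\bf n}\cdot\omega)$,
\[
a/\gamma=\tfrac14+\varepsilon R^0\lambda^0e^{\lambda^0t}\,Y+o(1)\qquad\text{as }\gamma\to0,
\]
uniformly on $[0,T]\times\Sp$. For small $\gamma$ this is positive at $t=0$, and its minimum at $t=T$ tends to $-3/4$. \hfill$\Box$

\end{document}
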